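\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\calclayout

\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\Adeles}{\mathbf{A}}
\newcommand{\Qbar}{\overline{\mathbf{Q}}_p}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\XX}{\mathcal{X}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Frac}{Frac}

\theoremstyle{plain}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

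\begin{document}

\title[Tate twists of Selmer groups at non-ordinary primes]{Tate twists of Selmer groups at non-ordinary primes\\and\\the Bloch--Kato conjecture for adjoint motives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, with finitely many exceptions, the Bloch--Kato Selmer ranks of the cyclotomic twists of a crystalline Galois representation are monotone in the Tate twist and change only at Hodge--Tate weights. There is no hypothesis on ordinarity, slopes or self-duality. We deduce the rank part of the Bloch--Kato conjecture for adjoint motives of conjugate self-dual cusp forms on $\GL(n)$ at all integers, for all but finitely many cyclotomic twists of one parity.
\end{abstract}

\maketitle

{\footnotesize\tableofcontents}

\section*{Introduction}

Let $p$ be an odd prime and $K$ a number field in which $p$ is unramified. Let $V$ be a finite-dimensional continuous representation of $G_K$ over $\QQ_p$, unramified at almost all places and crystalline at the places above $p$. Factor the cyclotomic character as $\kappa=\omega\langle\kappa\rangle$, with $\omega$ the Teichm\"uller character. For $j\in\ZZ$ and a Dirichlet character $\chi$ of $p$-power conductor put
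$$
V_{j,\chi}\;=\;V\otimes\langle\kappa\rangle^j\chi .
$$
If $V$ is motivic, Bloch and Kato \cite{BK} predict the dimensions of the Selmer groups $H^1_f(K,V_{j,\chi})$.

Methods for bounding these groups are often tied to a single value of $j$. When $V$ is ordinary at $p$, Iwasawa theory carries the information to other values \cite{Gr89,Oc}: the groups are specializations of finitely generated modules over an Iwasawa algebra, and on each disc of characters the support of such a module is finite or everything. At a non-ordinary prime the corresponding modules \cite{PR95,Pot} live over the ring of all analytic functions on the disc. A torsion module over this ring may well be supported at all the twists with a given $j$, since these are the zeros of a logarithm.

This paper shows that different Tate twists can nevertheless be compared exactly as in the ordinary case.

\medskip\noindent{\bf Comparison of Tate twists.}
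Let $m_i$ be the multiplicity of $i$ as a Hodge--Tate weight of $\Ind_K^\QQ V$, where $\kappa$ has weight $1$. We prove (cf.\ Theorem \ref{thm:comparison} in the text)

\begin{introtheorem}\label{intro:comparison}
There is a finite set $\Sigma$ of pairs $(j,\chi)$ such that
$$
0\;\leq\;\dim H^1_f(K,V_{j',\chi})-\dim H^1_f(K,V_{j,\chi})\;\leq\;\sum_{-j'<i\leq -j}m_i
$$
whenever $j\leq j'$ and neither $(j,\chi)$ nor $(j',\chi)$ lies in $\Sigma$.
\end{introtheorem}

The representation need not be pure, irreducible or self-dual, and the weak Leopoldt conjecture is not assumed. For elliptic modular forms the statement follows from the theorems of Kato and Rohrlich \cite{Ka,Ro}. The signed theories of Pollack, Kobayashi and Lei--Loeffler--Zerbes \cite{Po,Ko,LLZ} provide finitely generated Iwasawa modules at non-ordinary primes, but their local conditions are in general not those of Bloch and Kato.

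A special case reads as follows (Corollary \ref{cor:central} in the text).

\begin{introtheorem}\label{intro:central}
Assume that $1$ is not a Hodge--Tate weight of $V$. Then
$$
\dim H^1_f(K(\mu_{p^\alpha}),V)\;=\;\dim H^1_f(K(\mu_{p^\alpha}),V(-1))+O(1)\qquad(\alpha\to\infty).
$$
\end{introtheorem}

If $V$ is pure of weight $-1$, the left hand side is conjecturally governed by central $L$-values, and the right hand side by values of absolutely convergent Euler products. Thus, for such $V$, boundedness of central Selmer ranks in the cyclotomic tower follows from the expected vanishing of Selmer groups in positive weight. For $L$-values at ordinary primes, the idea of reaching the center through congruences is due to Greenberg \cite{Gr83}; see \cite{DJR} for $\GL(2n)$.

\medskip\noindent{\bf Adjoint motives.}
Let $F$ be a CM field with maximal totally real subfield $F^+$. Let $\pi$ be a regular algebraic, conjugate self-dual, cuspidal automorphic representation of $\GL_n(\Adeles_F)$ with $p$-adic Galois representation $\rho$. The adjoint representation $\ad\rho$ extends naturally to $G_{F^+}$. For each embedding $\xi:F^+\to\Qbar$ let $h_{\xi,1},\dots,h_{\xi,n}$ be the Hodge--Tate weights of $\rho$ at an extension of $\xi$ to $F$, and set
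$$
N(j)\;=\;\#\{(\xi,a,b)\mid 0<h_{\xi,a}-h_{\xi,b}\leq j\}.
$$
Combining Theorem \ref{intro:comparison} with the work of Newton and Thorne we obtain (Theorem \ref{thm:adjoint} in the text)

\begin{introtheorem}\label{intro:adjoint}
Assume the following:
\begin{itemize}
\item[(i)] $F$ and $\pi$ are unramified above the odd prime $p$.
\item[(ii)] The restriction of $\rho$ to $G_{F(\mu_{p^\infty})}$ is irreducible.
\end{itemize}
Then for all but finitely many pairs $(j,\chi)$, where $j\geq0$ and $\chi$ has $p$-power conductor and satisfies $\chi(-1)=(-1)^j$, we have
$$
H^1_f(F^+,\ad\rho(-j)\otimes\chi)=0
\quad\text{and}\quad
\dim H^1_f(F^+,\ad\rho(1+j)\otimes\chi^{-1})=N(j).
$$
\end{introtheorem}

These are the dimensions predicted by Bloch and Kato. Indeed, $N(j)$ is the order of the pole at $s=-j$ of the archimedean factor of the Asai $L$-function $L(s,\ad\rho\otimes\chi)$. The pairs with $N(j)=0$ give all the critical twists, and the others are non-critical.

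For $j=0$ the statement holds without exceptions, by Newton--Thorne \cite{NT} and Thorne \cite{Th}, and this is our global input. If $\pi$ is ordinary at $p$, Theorem \ref{intro:adjoint} follows from their work by the classical control theorems. For $n=2$, other twists have been studied with Euler systems, by Loeffler--Zerbes \cite{LZ19} at ordinary primes and by B\"uy\"ukboduk--Lei--Venkat \cite{BLV} when $a_p=0$. To our knowledge the result is new for $j\geq 1$ at a general non-ordinary prime.

The finite exceptional sets are not effective, so we do not prove the conjecture for any specified twist with $j\geq1$. We also prove nothing for characters of the opposite parity, where the case $j=0$ is not covered by \cite{NT,Th}.

\medskip\noindent{\bf Exterior powers of Iwasawa cohomology.}
Theorem \ref{intro:comparison} rests on a local statement. Let $W$ be a crystalline representation of $G_{\QQ_p}$ with positive Hodge--Tate weights. Perrin-Riou's regulator $\mathcal L$ attaches to a class in $H^1_{\rm Iw}(\QQ_p,W)$ an analytic function on the characters of $\Gal(\QQ_p(\mu_{p^\infty})/\QQ_p)$ with values in $D_{\rm cris}(W)$. We show (cf.\ Theorem \ref{thm:local} in the text)

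\begin{introtheorem}\label{intro:local}
Let $x_1,\dots,x_q\in H^1_{\rm Iw}(\QQ_p,W)$, put $Y=\mathcal L(x_1)\wedge\dots\wedge\mathcal L(x_q)$, and let $0\leq j\leq j'$. Then for all but finitely many $\chi$,
$$
Y(\langle\kappa\rangle^{j'}\chi)=0\quad\Longrightarrow\quad Y(\langle\kappa\rangle^{j}\chi)=0.
$$
\end{introtheorem}

For $q=1$, and vanishing at all $\chi$, this is a consequence of Perrin-Riou's theorem on universal norms \cite{PR00}, which Berger extended to de Rham representations \cite{Be05}. From her proof we take the strategy of playing the growth of a determinant against its zeros. For $q>1$ the function $Y$ is no longer the regulator of a cohomology class. We form the determinant from translates of $Y$ by characters of finite order, which satisfy the same vanishing conditions as $Y$. Their span depends algebraically on the logarithm of the character, and the problem becomes one about degrees of polynomials.

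\medskip\noindent{\bf Outline of the paper.}
Section \ref{sec:tempered} collects facts on functions of logarithmic growth. Theorem \ref{intro:local} is proved in section \ref{sec:local} and Theorem \ref{intro:comparison} in section \ref{sec:selmer}. Section \ref{sec:applications} contains the two applications.

\section*{Notation}

\noindent{\bf Characters.}
Write $\Gamma=\Gal(\QQ(\mu_{p^\infty})/\QQ)=\Delta\times\Gamma_1$ with $\Gamma_1\cong\ZZ_p$. Choose a generator $\gamma$ of $\Gamma_1$ and put $u=\kappa(\gamma)$. For a fixed character $\eta$ of $\Delta$, the characters $\tau:\Gamma\to\Qbar^\times$ with $\tau|_\Delta=\eta$ are identified with the points $T=\tau(\gamma)-1$ of the open unit disc. For $\alpha\geq2$ and $j\in\ZZ$ let
$$
\XX_{\alpha,j}\;:=\;\{\zeta u^j-1\mid \zeta\text{ a root of unity of order }p^{\alpha-1}\}.
$$
These are the characters $\langle\kappa\rangle^j\chi$ with $\chi$ of conductor $p^\alpha$ and $\chi|_\Delta=\eta$. There are $d_\alpha=(p-1)p^{\alpha-2}$ of them. They have absolute value $p^{-1/d_\alpha}$ and are conjugate over $\QQ_p$.

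\noindent{\bf Power series.}
We normalize $|p|=p^{-1}$. For $f=\sum a_iT^i$ let $|f|_\alpha=\sup_i|a_i|p^{-i/d_\alpha}$. These norms are multiplicative and non-decreasing in $\alpha$. We say that $f$ has {\em order} $\sigma$ if $|f|_\alpha=O(p^{\sigma\alpha})$. Let $\HH$ be the integral domain of power series which have some finite order and whose coefficients lie in a finite extension of $\QQ_p$. It contains
$$
s\;:=\;\log(1+T)/\log u,
$$
which takes the value $j$ on $\XX_{\alpha,j}$. The derivative of $s$ has no zeros. Since $|s|_\alpha\asymp p^\alpha$, a non-zero polynomial $P$ satisfies
\begin{equation}\label{eq:polygrowth}
|P(s)|_\alpha\;\asymp\;p^{\alpha\deg P}.
\end{equation}

\noindent{\bf Selmer groups.}
$H^1_f$ and $H^1_g$ are the groups of \cite{BK}. For a twisted representation, cohomology and dimensions are taken after extending scalars to $\Qbar$.

\section{Functions of logarithmic growth}\label{sec:tempered}

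\subsection{Counting zeros}

\begin{lemma}\label{lem:jensen}
Let $0\neq\delta\in\HH$ and $h\geq0$. Let $z_{\alpha,i}$, for $\alpha\geq2$ and $0\leq i\leq h$, be bounded non-negative integers such that $\delta$ vanishes to order at least $z_{\alpha,i}$ at each point of $\XX_{\alpha,i}$. Then
$$
\sum_{\alpha\leq A}\sum_{i=0}^h z_{\alpha,i}\;\leq\;\log_p|\delta|_A+O(1)\qquad(A\to\infty).
$$
\end{lemma}

\begin{proof}
By Jensen's formula, $\log_p|\delta|_A$ equals, up to a bounded term, the sum of the non-negative numbers $\log_p(p^{-1/d_A}/|t|)$ over the zeros $t$ with $0<|t|\leq p^{-1/d_A}$, counted with multiplicity. The sets $\XX_{\alpha,i}$ are disjoint, and for $\alpha\leq A$ such a set contributes at least $z_{\alpha,i}(1-p^{\alpha-A})$.
\end{proof}

\subsection{Translation by characters of finite order}

The group $\mu_{p^\infty}$ acts on $\HH$ by $\Qbar$-algebra automorphisms, via
$$
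f^\zeta(T)\;:=\;f(\zeta(1+T)-1).
$$
We have $|f^\zeta|_\alpha=|f|_\alpha$ for large $\alpha$. The orbits of $\mu_{p^\infty}$ on the disc are the fibers of $s$.

\begin{lemma}\label{lem:invariants}
The subfield of $\Frac\HH$ fixed by $\mu_{p^\infty}$ is $\Qbar(s)$.
\end{lemma}

\begin{proof}
Let $f=a/b\neq0$ be invariant. Its order of vanishing is constant on each fiber of $s$. Suppose it is non-zero on the fibers over distinct values $c_1,\dots,c_t$. Then $ab/\prod(s-c_i)$ is a non-zero analytic function on the disc, so $|ab|_\alpha\gg p^{t\alpha}$ by \eqref{eq:polygrowth}. Hence $t$ is bounded.

It follows that $f=P(s)g$, where $P$ is rational and $g$ is an invariant analytic function without zeros. Such a $g$ is bounded, and its coefficients lie in a finite extension of $\QQ_p$. As $g-g(0)$ has infinitely many zeros, $g$ is constant by Weierstrass preparation.
\end{proof}

\begin{corollary}\label{cor:pluecker}
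Let $M$ be a finite-dimensional $\Qbar$-vector space and $0\neq Y\in\HH\otimes M$. There are $m\geq1$, roots of unity $\zeta_1,\dots,\zeta_m\in\mu_{p^\infty}$, a function $0\neq\delta\in\HH$, and a polynomial $\nu$ with coefficients in $\bigwedge^mM$ and without zeros in $\Qbar$, such that
$$
Y^{\zeta_1}\wedge\dots\wedge Y^{\zeta_m}\;=\;\delta\cdot\nu(s)
\quad\text{and}\quad
Y\wedge\nu(s)\;=\;0.
$$
\end{corollary}

\begin{proof}
Let $Y^{\zeta_1},\dots,Y^{\zeta_m}$ be a basis of the $\Frac\HH$-span of all $Y^\zeta$. This span contains $Y$ and is stable under $\mu_{p^\infty}$. Its reduced echelon basis with respect to a basis of $M$ is unique, hence invariant, and has entries in $\Qbar(s)$ by Lemma \ref{lem:invariants}. Its top exterior power is therefore generated by a vector $\nu(s)$ whose coordinates are polynomials in $s$ without common factor. These generate the unit ideal of $\Qbar[s]$, whence $\delta\in\HH$.
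\end{proof}

\section{A vanishing theorem for exterior powers}\label{sec:local}

In this section $W$ is a crystalline representation of $G_{\QQ_p}$ over $\QQ_p$ with Hodge--Tate weights $h_1,\dots,h_d\geq1$. We put
$$
D\;:=\;D_{\rm cris}(W)\otimes\Qbar,\qquad F_j\;:=\;\Fil^{-j}D,
$$
so that $F_j$ increases with $j$. The Frobenius $\varphi$ is a linear automorphism of $D$.

\subsection{Weights and slopes}\label{sec:weights}

By a theorem of Laffaille \cite{La}, a weakly admissible filtered $\varphi$-module over $\QQ_p$ contains a lattice $L$ with $\varphi(L\cap\Fil^i)\subseteq p^iL$ for all $i$. Choose such a lattice in $D_{\rm cris}(W)$ and a basis $e_1,\dots,e_d$ of it adapted to the filtration. For the maximum norm in this basis,
\begin{equation}\label{eq:adapted}
F_j\;=\;\langle e_l\mid h_l\leq j\rangle,\qquad|\varphi e_l|\;\leq\;p^{h_l}.
\end{equation}

For $q,m\geq1$ consider
$$
M\;:=\;{\textstyle\bigwedge^q}D,\qquad R\;:=\;{\textstyle\bigwedge^m}M.
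$$
The space $M$ has the monomial basis $e_I$, indexed by the subsets $I\subseteq\{1,\dots,d\}$ with $q$ elements. The space $R$ has the monomial basis $e_J$, indexed by sets $J$ of $m$ such subsets. For $i\geq0$ define
$$
w_i(I):=\#\{l\in I\mid h_l>i\},\qquad w(I):=\sum_{l\in I}h_l=\sum_{i\geq0}w_i(I),
$$
and let $w_i(J)$ and $w(J)$ be the sums of these over $I\in J$. For $y\neq0$ in $M$ or $R$, let $w(y)$ be the largest value of $w$ on a monomial occurring in $y$. The {\em leading part} of $y$ is the sum of the terms where this value is attained.

For $\sigma\in\QQ$ let $D_\sigma$ be the sum of the generalized eigenspaces of $\varphi$ for the eigenvalues of absolute value $p^\sigma$, and define $R_\sigma$ likewise. We write $y_\sigma$ for the corresponding component of a vector $y$.

\begin{lemma}\label{lem:hodgenewton}
For $0\neq v\in R_\sigma$ we have
$$
\sum_{\alpha=1}^Aw(\varphi^{-\alpha}v)\;\geq\;\sigma A-O(1).
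$$
\end{lemma}

\begin{proof}
By \eqref{eq:adapted}, $|\varphi e_J|\leq p^{w(J)}$ for the maximum norm on $R$. Hence $|\varphi y|\leq p^{w(y)}|y|$ for all $y\neq0$. Iterating,
$$
|v|\;\leq\;p^{\sum_{\alpha=1}^Aw(\varphi^{-\alpha}v)}\,|\varphi^{-A}v|.
$$
An automorphism whose eigenvalues are units has bounded powers, so $|\varphi^{-A}v|=O(p^{-\sigma A})$.
\end{proof}

\begin{lemma}\label{lem:sml}
Let $R'$ be a finite direct sum of copies of $R$, let $X\subseteq R'$ be a subspace and $y\in R'$. For all sufficiently large $\alpha$, the relation $\varphi^{-\alpha}y\in X$ implies $\varphi^{-\alpha}y_\sigma\in X$ for every $\sigma$.
\end{lemma}

\begin{proof}
By the Skolem--Mahler--Lech theorem \cite{Le}, the set of $\alpha\geq0$ with $\varphi^{-\alpha}y\in X$ is the union of a finite set and finitely many infinite arithmetic progressions. Let $\alpha$ lie in such a progression, of difference $c$. The span of the vectors $\varphi^{-\alpha-ck}y$, $k\geq0$, is contained in $X$ and stable under $\varphi^{-c}$. The projection onto $R'_\sigma$ is a polynomial in $\varphi^{-c}$, so it preserves this span.
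\end{proof}

\subsection{Perrin-Riou's regulator}

\begin{definition}
A function $L\in\HH\otimes D$ is {\em admissible} if
\begin{itemize}
\item[(G)] $L_\sigma$ has order $\sigma$, for every $\sigma$;
\item[(F)] $\varphi^{-\alpha}L(\tau)\in F_j$ for all $\alpha\geq2$, $j\geq0$ and $\tau\in\XX_{\alpha,j}$.
\end{itemize}
\end{definition}

Fix a character $\eta$ of $\Delta$. A class $x\in H^1_{\rm Iw}(\QQ_p,W)$ has specializations $x_\tau\in H^1(\QQ_p,W\otimes\tau^{-1})$. We use the following form of the explicit reciprocity law.

\begin{theorem}[Perrin-Riou]\label{thm:regulator}
For each $x\in H^1_{\rm Iw}(\QQ_p,W)$ the restriction of $\mathcal L(x)$ to the disc $\tau|_\Delta=\eta$ is admissible and defined over $\QQ_p$. For $\alpha\geq2$, $j\geq0$ and $\tau\in\XX_{\alpha,j}$ there is a constant $c_\tau\neq0$, independent of $x$, such that
\begin{equation}\label{eq:reciprocity}
\mathcal L(x)(\tau)\;=\;c_\tau\cdot\varphi^\alpha\exp^*(x_\tau).
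\end{equation}
Here the target $\Fil^0D_{\rm dR}(W\otimes\tau^{-1})$ of the dual exponential is identified with $F_j$.
\end{theorem}

The map goes back to \cite{PR94,PR95}; see also \cite{Be03}. In this normalization, (G) is \cite[Proposition 4.8]{LZ14} and \eqref{eq:reciprocity} is \cite[Theorem B.5]{LZ14}. The hypothesis there that $W$ has no trivial quotient holds because all $h_l\geq1$. Condition (F) follows from \eqref{eq:reciprocity}.

The kernel of $\exp^*$ is $H^1_g$. For $\tau\in\XX_{\alpha,j}$ the finite order character $\tau\kappa^{-j}$ is ramified, so $D_{\rm cris}$ of $(W\otimes\tau^{-1})^*(1)$ vanishes and $H^1_g=H^1_f$ by \cite[\S3]{BK}. Thus
\begin{equation}\label{eq:kernel}
\ker\exp^*\;=\;H^1_f(\QQ_p,W\otimes\tau^{-1}).
\end{equation}

\subsection{The vanishing theorem}

\begin{theorem}\label{thm:local}
Let $L_1,\dots,L_q$ be admissible and $Y=L_1\wedge\dots\wedge L_q$. Let $j,j'\geq0$ satisfy $F_j\subseteq F_{j'}$. Then for all sufficiently large $\alpha$ the following holds: if $Y$ vanishes on $\XX_{\alpha,j'}$, then $Y$ vanishes on $\XX_{\alpha,j}$.
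\end{theorem}

A function defined over $\QQ_p$ which vanishes at one point of $\XX_{\alpha,j'}$ vanishes at all of them. Theorem \ref{intro:local} therefore follows from Theorems \ref{thm:regulator} and \ref{thm:local}.

\begin{proof}
We may assume $Y\neq0$. Apply Corollary \ref{cor:pluecker} to $Y\in\HH\otimes M$ to get
$$
Z\;:=\;Y^{\zeta_1}\wedge\dots\wedge Y^{\zeta_m}\;=\;\delta\cdot\nu(s)\;\in\;\HH\otimes R.
$$
For each $\sigma$ with $\nu_\sigma\neq0$ let $k_\sigma$ be the degree of the polynomial $\nu_\sigma$. Fix $h\geq\max(j',h_1,\dots,h_d)$. For $0\leq i\leq h$ put
$$
z_{\alpha,i}\;:=\;\min\Big(mq,\;\min_{\tau\in\XX_{\alpha,i}}\ord_\tau\delta\Big),\qquad z_\alpha\;:=\;\sum_{i=0}^hz_{\alpha,i}.
$$
Let $\epsilon_\alpha=1$ if $Y$ vanishes on $\XX_{\alpha,j'}$, and $\epsilon_\alpha=0$ otherwise. Finally let $b(J)$ be the number of $I\in J$ with $w_{j'}(I)=0$, that is, with $e_I\in\bigwedge^qF_{j'}$.

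\smallskip
{\em Step 1: the growth of $\delta$.} By (G) and the invariance of orders under translation, $Z_\sigma=\delta\cdot\nu_\sigma(s)$ has order $\sigma$. If $\nu_\sigma\neq0$, then $\delta$ has order $\sigma-k_\sigma$ by \eqref{eq:polygrowth}, and Lemma \ref{lem:jensen} gives
\begin{equation}\label{eq:upper}
\sum_{\alpha\leq A}(z_\alpha+k_\sigma)\;\leq\;\sigma A+O(1).
\end{equation}

\smallskip
{\em Step 2: the zeros of $\nu$.} Let $0\leq i\leq h$ and $\tau\in\XX_{\alpha,i}$. By (F), the $e_l$-coordinate of each of $\varphi^{-\alpha}L_1,\dots,\varphi^{-\alpha}L_q$ vanishes at $\tau$ when $h_l>i$. Hence the $e_I$-coordinate of $\varphi^{-\alpha}Y$ vanishes at $\tau$ to order at least $w_i(I)$. If $i=j'$ and $w_{j'}(I)=0$, it vanishes to order at least $\epsilon_\alpha$.

For large $\alpha$, translation by $\zeta_1,\dots,\zeta_m$ permutes $\XX_{\alpha,i}$, so the same bounds hold for $Y^{\zeta_1},\dots,Y^{\zeta_m}$. Consequently the $e_J$-coordinate of $\varphi^{-\alpha}Z$ vanishes at $\tau$ to order at least $w_i(J)$, and to order at least $w_{j'}(J)+\epsilon_\alpha b(J)$ if $i=j'$. These lower bounds do not exceed $mq$. Choose $\tau$ where $\ord_\tau\delta$ is least. Since $s-i$ has a simple zero at $\tau$, the polynomial $(\varphi^{-\alpha}\nu)_J$ satisfies
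\begin{equation}\label{eq:orders}
\ord_{s=i}(\varphi^{-\alpha}\nu)_J\;\geq\;
\begin{cases}
w_i(J)-z_{\alpha,i},&i\neq j',\\
w_i(J)+\epsilon_\alpha b(J)-z_{\alpha,i},&i=j'.
\end{cases}
\end{equation}

Taken over all $i$ and $J$, these conditions say that $\varphi^{-\alpha}\nu$ lies in a certain subspace of the $R$-valued polynomials of degree at most $\deg\nu$. The subspace depends only on $(\epsilon_\alpha,z_{\alpha,0},\dots,z_{\alpha,h})$, which takes finitely many values. By Lemma \ref{lem:sml}, for large $\alpha$ the inequalities \eqref{eq:orders} also hold for each $\nu_\sigma$ in place of $\nu$.

A non-zero polynomial of degree at most $k_\sigma$ has at most $k_\sigma$ zeros. Summing over $i$, we obtain for large $\alpha$
\begin{equation}\label{eq:degree}
(\varphi^{-\alpha}\nu_\sigma)_J\neq0\quad\Longrightarrow\quad w(J)+\epsilon_\alpha b(J)\;\leq\;z_\alpha+k_\sigma.
\end{equation}

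\smallskip
{\em Step 3: equality.} Put $v=\nu(j)$, which is non-zero. Let $\sigma$ be such that $v_\sigma=\nu_\sigma(j)\neq0$. By \eqref{eq:degree}, the integers $z_\alpha+k_\sigma-w(\varphi^{-\alpha}v_\sigma)$ are non-negative for large $\alpha$. By \eqref{eq:upper} and Lemma \ref{lem:hodgenewton}, their partial sums are bounded above. Hence
\begin{equation}\label{eq:equality}
w(\varphi^{-\alpha}v_\sigma)\;=\;z_\alpha+k_\sigma\qquad\text{for all large }\alpha.
\end{equation}
The same two estimates now show that the mean value of $z_\alpha$ exists and equals $\sigma-k_\sigma$. So $\sigma-k_\sigma$ is the same for all $\sigma$ with $v_\sigma\neq0$, and the corresponding $k_\sigma$ are distinct. Let $k$ be the largest of them.

By \eqref{eq:equality} the non-zero summands of $\varphi^{-\alpha}v=\sum_\sigma\varphi^{-\alpha}v_\sigma$ have distinct values of $w$, so $w(\varphi^{-\alpha}v)=z_\alpha+k$. Comparing with \eqref{eq:degree}, we conclude: if $\alpha$ is large and $\epsilon_\alpha=1$, then every monomial $e_J$ in the leading part of $\varphi^{-\alpha}v$ has $b(J)=0$.

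\smallskip
{\em Step 4: conclusion.} Write $M=M_1\oplus M_2$, where $M_1=\bigwedge^qF_{j'}$ and $M_2$ is spanned by the remaining monomials. Let $\alpha$ be large with $\epsilon_\alpha=1$, and suppose $Y(\tau)\neq0$ for some $\tau\in\XX_{\alpha,j}$. Put
$$
x\;:=\;\varphi^{-\alpha}Y(\tau),\qquad y\;:=\;\varphi^{-\alpha}v.
$$
Evaluating $Y\wedge\nu(s)=0$ at $\tau$ gives $x\wedge y=0$. Since $w$ defines a grading of the exterior algebra of $M$, the leading parts $x_0$ and $y_0$ satisfy $x_0\wedge y_0=0$.

By (F) we have $x\in\bigwedge^qF_j\subseteq M_1$, so $0\neq x_0\in M_1$. By Step 3, $0\neq y_0\in\bigwedge^mM_2$. But the map $M_1\otimes\bigwedge^mM_2\to\bigwedge^{m+1}M$ is injective. This contradiction proves the theorem.
\end{proof}

\begin{remark}
The polynomial $\nu$ need not be constant. For $W=\QQ_p(1)\oplus\QQ_p(2)$ the function $se_1+s(s-1)e_2$ is admissible and translation invariant, and gives $\nu=e_1+(s-1)e_2$.
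\end{remark}

\section{Selmer groups}\label{sec:selmer}

\subsection{Specialization}

Let $V$ be as in the introduction. In this subsection we assume that $K=\QQ$ and that the Hodge--Tate weights of $V$ lie in $[1,h]$. We apply section \ref{sec:local} to $W=V|_{G_{\QQ_p}}$.

\begin{proposition}\label{prop:specialization}
Fix a character $\eta$ of $\Delta$. There are integers $r\geq r_0\geq0$ and admissible functions $L_1,\dots,L_r$, defined over $\QQ_p$, such that for all but finitely many $\tau=\langle\kappa\rangle^j\chi$ with $\chi|_\Delta=\eta$, the dimension of $H^1_f(\QQ,V\otimes\tau^{-1})$ equals
\begin{itemize}
\item[(i)] $r$, if $j\leq0$;
\item[(ii)] $r_0$, if $j\geq h$;
\item[(iii)] $r-\dim\langle L_1(\tau),\dots,L_r(\tau)\rangle$, if $j\geq0$ and $\chi$ has conductor at least $p^2$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $S$ consist of $p$ and the primes where $V$ ramifies, and let $\Lambda=\ZZ_p[[\Gamma_1]][1/p]$, a principal ideal domain. Write $\mathbf H^i$ and $\mathbf H^i_p$ for the $\eta$-components of $H^i_{\rm Iw}(\ZZ[1/S],V)$ and $H^i_{\rm Iw}(\QQ_p,V)$. These are finitely generated $\Lambda$-modules. There is an exact sequence
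$$
0\to\mathbf H^1\otimes_{\Lambda,\tau}\Qbar\to H^1(\ZZ[1/S],V\otimes\tau^{-1})\to\mathrm{Tor}_1^\Lambda(\mathbf H^2,\tau)\to0,
$$
and likewise at $p$. Let $r$ be the rank of $\mathbf H^1$ and $r_0$ the rank of the kernel of $\mathbf H^1\to\mathbf H^1_p$. Choose $\Lambda$-independent classes $x_1,\dots,x_r\in\mathbf H^1$.

Finitely generated torsion $\Lambda$-modules have finite support. Hence, outside a finite set of $\tau$, the classes $x_{1,\tau},\dots,x_{r,\tau}$ form a basis of $H^1(\ZZ[1/S],V\otimes\tau^{-1})$, and the kernel of localization at $p$ has dimension $r_0$.

The decomposition group of each $\ell\in S$ has open image in $\Gamma$. So, outside a finite set of $\tau$, neither $V\otimes\tau^{-1}$ nor its Tate dual has non-zero invariants under $G_{\QQ_\ell}$. For $\ell\neq p$, local duality and the Euler characteristic formula then give $H^1(\QQ_\ell,V\otimes\tau^{-1})=0$. At $p$ they show that $H^1$ has dimension $\dim V$, while the dimension of $H^1_f$ is the number of Hodge--Tate weights of $V$ exceeding $j$. This proves (i) and (ii).

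Let $L_a$ be the regulator of the localization of $x_a$. Then (iii) follows from \eqref{eq:reciprocity} and \eqref{eq:kernel}.
\end{proof}

\subsection{The comparison theorem}

We recall the duality formula of Fontaine and Perrin-Riou \cite[II.2.2]{FPR}. Let $U$ be a representation of $G_\QQ$ which is unramified almost everywhere and de Rham at $p$. If $U$ and $U^*(1)$ have no non-zero invariants, then
\begin{equation}\label{eq:duality}
\dim H^1_f(\QQ,U)-\dim H^1_f(\QQ,U^*(1))\;=\;t(U)-\dim U^{c=1},
\end{equation}
where $t(U)$ is the number of positive Hodge--Tate weights and $c$ is a complex conjugation.

\begin{theorem}\label{thm:comparison}
Let $p$ be odd and unramified in $K$. Let $V$ be a representation of $G_K$ over $\QQ_p$, unramified almost everywhere and crystalline above $p$. Put $f(j,\chi)=\dim H^1_f(K,V_{j,\chi})$. There are a finite set $\Sigma$ of pairs $(j,\chi)$ and an integer $j_0$ with the following properties.
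\begin{itemize}
\item[(i)] If $j\leq j'$ and $(j,\chi),(j',\chi)\notin\Sigma$, then
$$
0\;\leq\;f(j',\chi)-f(j,\chi)\;\leq\;\sum_{-j'<i\leq-j}m_i.
$$
\item[(ii)] For $j\leq j_0$ and $(j,\chi)\notin\Sigma$, the number $f(j,\chi)$ depends only on $\chi|_\Delta$.
\end{itemize}
\end{theorem}

\begin{proof}
As $p$ is unramified in $K$, the representation $\Ind_K^\QQ V$ is crystalline at $p$. By Shapiro's lemma we may take $K=\QQ$. After a twist by $\kappa^a=\langle\kappa\rangle^a$, with $a$ a large multiple of $p-1$, we may assume that the weights lie in $[1,h]$. Then (ii) is Proposition \ref{prop:specialization}\,(ii).

Fix $\eta$ and let $L_1,\dots,L_r$ be as in that proposition. The dimension of the span of $L_1(\tau),\dots,L_r(\tau)$ is the same for all $\tau\in\XX_{\alpha,j}$, because these points are conjugate over $\QQ_p$. Call it $r(\alpha,j)$. It is less than $q$ if and only if all $q$-fold exterior products of the $L_a$ vanish on $\XX_{\alpha,j}$. Applying Theorem \ref{thm:local} to these finitely many products, we find $\alpha_0$ such that
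$$
r(\alpha,0)\;\leq\;r(\alpha,1)\;\leq\;\dots\;\leq\;r(\alpha,h)\qquad\text{for }\alpha\geq\alpha_0.
$$
Enlarge $\alpha_0$ so that no exception in Proposition \ref{prop:specialization} has conductor $p^{\alpha_0}$ or more. For $\chi$ of such a conductor with $\chi|_\Delta=\eta^{-1}$, the function $f(\cdot,\chi)$ is then non-decreasing on $[-h,0]$, from the value $r_0$ to the value $r$. By the proposition, with finitely many exceptions, $f$ equals $r_0$ to the left of this interval and $r$ to its right, for $\chi$ of any conductor. We put these exceptions into $\Sigma$, together with the pairs with $-h\leq j\leq0$ and conductor less than $p^{\alpha_0}$. Doing so for each $\eta$ proves the first inequality in (i).

For the second, note that $(V_{j,\chi})^*(1)=(V^*(1))_{-j,\chi^{-1}}$. By the first inequality for $V^*(1)$, the number $f^*(j,\chi)=\dim H^1_f(\QQ,(V_{j,\chi})^*(1))$ is non-increasing in $j$ outside a finite set. Formula \eqref{eq:duality} applies to all but finitely many $V_{j,\chi}$. Since $\langle\kappa\rangle$ is even, it gives
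$$
f(j',\chi)-f(j,\chi)\;=\;f^*(j',\chi)-f^*(j,\chi)+\sum_{-j'<i\leq-j}m_i.
$$
The claim follows after enlarging $\Sigma$.
\end{proof}

\section{Applications}\label{sec:applications}

\subsection{Central Selmer groups}

\begin{corollary}\label{cor:central}
In the situation of Theorem \ref{thm:comparison} assume $m_1=0$. Then for all but finitely many $\chi$,
$$
\dim H^1_f(K,V\otimes\chi)\;=\;\dim H^1_f(K,V(-1)\otimes\omega\chi).
$$
In particular, $\dim H^1_f(K(\mu_{p^\alpha}),V)-\dim H^1_f(K(\mu_{p^\alpha}),V(-1))$ is eventually constant in $\alpha$.
\end{corollary}

\begin{proof}
Take $j=-1$ and $j'=0$ in Theorem \ref{thm:comparison}\,(i). For the second statement, sum over the characters of $\Gal(K(\mu_{p^\alpha})/K)=(\ZZ/p^\alpha\ZZ)^\times$.
\end{proof}

\subsection{The Bloch--Kato conjecture for adjoint motives}

Let $F$ be a CM field and $\pi$ a regular algebraic, conjugate self-dual, cuspidal automorphic representation of $\GL_n(\Adeles_F)$. Fix an isomorphism $\Qbar\cong\CC$ and let $\rho:G_F\to\GL_n(\Qbar)$ be the associated representation.

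We use the following properties, collected in \cite[Theorem 2.1.1]{BLGGT}. The representation $\rho$ is de Rham with distinct Hodge--Tate weights at each embedding. It is crystalline at the places above $p$ where $\pi$ is unramified. It carries a totally odd polarization, which extends $\ad\rho$ to a self-dual representation of $G_{F^+}$ on which each complex conjugation acts, in a suitable basis, by $X\mapsto-X^t$.

\begin{theorem}[Newton--Thorne \cite{NT}, Thorne \cite{Th}]\label{thm:thorne}
If the restriction of $\rho$ to $G_{F(\mu_{p^\infty})}$ is irreducible, then $H^1_f(F^+,\ad\rho)=0$.
\end{theorem}

This theorem allows $p$ to ramify in $F$, which lets us apply it in the cyclotomic tower.

\begin{theorem}\label{thm:adjoint}
Assume that $p$ is odd, that $F$ and $\pi$ are unramified above $p$, and that the restriction of $\rho$ to $G_{F(\mu_{p^\infty})}$ is irreducible. Then for all but finitely many pairs $(j,\chi)$ with $j\geq0$ and $\chi(-1)=(-1)^j$,
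$$
H^1_f(F^+,\ad\rho(-j)\otimes\chi)=0
\quad\text{and}\quad
\dim H^1_f(F^+,\ad\rho(1+j)\otimes\chi^{-1})=N(j).
$$
\end{theorem}

\begin{proof}
The field $F_\alpha=F\cdot\QQ(\mu_{p^\alpha})^+$ is CM and abelian over $F$, and $F_\alpha(\mu_{p^\infty})=F(\mu_{p^\infty})$. By \cite{AC}, $\pi$ has a base change to $F_\alpha$, obtained through cyclic steps of prime degree. It is cuspidal, because a failure of cuspidality at some step would make $\rho$ reducible over $F_\alpha$. Theorem \ref{thm:thorne} over the fields $F_\alpha$ and Shapiro's lemma show that
$$
H^1_f(F^+,\ad\rho\otimes\psi)\;=\;0
$$
for every even Dirichlet character $\psi$ of $p$-power conductor.

Choose a model of $\ad\rho$ over a finite extension of $\QQ_p$ and let $V$ be the underlying $\QQ_p$-representation of $G_{F^+}$. It is crystalline above $p$, since $F/F^+$ is unramified there. Moreover $V\otimes\Qbar$ is a sum of Galois conjugates of $\ad\rho$. As the set of even $\psi$ is stable under conjugation, we have $f(0,\psi)=0$ for all even $\psi$, in the notation of Theorem \ref{thm:comparison} with $K=F^+$.

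By part (i) of that theorem, $f(-j,\psi)=0$ for all $j\geq0$ and all even $\psi$ outside a finite set. By part (ii), for each of the remaining even $\psi$ we have $f(-j,\psi)=0$ for all large $j$. Since $\langle\kappa\rangle^{-j}\psi=\kappa^{-j}\chi$ with $\chi=\omega^j\psi$, the first assertion follows.

For the second, apply \eqref{eq:duality} to
$$
U\;=\;\Ind_{F^+}^\QQ(\ad\rho)(1+j)\otimes\chi^{-1},
$$
which is allowed for all but finitely many pairs. We have just shown that $H^1_f(\QQ,U^*(1))=0$. The character $\kappa^{1+j}\chi^{-1}$ is odd, so each complex conjugation acts on $\ad\rho(1+j)\otimes\chi^{-1}$ by transposition, and
$$
\dim U^{c=1}\;=\;[F^+:\QQ]\cdot\frac{n(n+1)}2.
$$
The Hodge--Tate weights of $U$ are the numbers $h_{\xi,a}-h_{\xi,b}+1+j$. The weights of $\rho$ at each embedding being distinct, the number of positive ones is
$$
t(U)\;=\;[F^+:\QQ]\cdot\frac{n(n+1)}2+N(j).
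$$
Hence $\dim H^1_f(\QQ,U)=N(j)$.
\end{proof}

\end{document}
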